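\documentclass[fleqn,a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\step}[1]{\vskip .2cm\noindent$\bullet$ {\bf #1}}

\title{The four-point function of planar quadrangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the generating function of planar quadrangulations with four marked vertices whose six pairwise graph distances are prescribed. These distances are those between the tips of four segments attached to the corners of an $a\times b$ rectangle. For $a,b\geq 1$, the answer is a finite difference of an explicit product times the square of an explicit integral, with one variable per inner vertex of the rectangle. It is a rational function of the usual parameter $x$, and we prove that it is not $x$-holonomic in the distances, unlike the three-point function. The case of a flat rectangle is deduced from this result and from an enumeration of Vorono\"\i\ cells.
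\end{abstract}

\maketitle

\section{Introduction}

Only a few statistics of distances in random planar maps are known exactly. The standard setting is that of planar quadrangulations, which are connected graphs drawn on the sphere with all faces of degree $4$. Their \emph{$k$-point function} counts them, with a weight $g$ per face, when they carry $k$ marked vertices at prescribed pairwise graph distances. It was obtained for $k=2$ by Bouttier, Di Francesco and Guitter \cite{BDG}, after a continuum prediction of Ambj{\o}rn and Watabiki \cite{AW}, and for $k=3$ by Bouttier and Guitter \cite{BG}. Three-point functions of other families of maps are found in \cite{FG,AB}.

The solution for $k=3$ splits the map into Vorono\"\i\ cells by the bijection of Miermont \cite{Mi}, which offers one free parameter per marked vertex. For $k\geq4$ there are more distances than parameters, and the problem was left open in \cite[Section 5]{BG} and again in \cite[Section 1.5]{Bo}. Budd \cite{Bu} recently related the boundary metrics of maps with special face weights to the double-scaled SYK model, and noted that the known two- and three-point functions only involve geodesics which do not cross. To our knowledge, no formula for the four-point function has been given.

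Here we compute \emph{the four-point function of planar quadrangulations for all values of the six distances}. We cut the map along four geodesics into two disks, in which the two remaining distances are those along the crossing diagonals. An inclusion-exclusion over the ways of collapsing faces turns the enumeration of these disks into a spin model on a rectangular grid, whose weights can be found exactly. The outcome is a multiple integral whose dimension grows with the distances, and which reduces to a product when the rectangle has width $1$. We also prove that no such product formula exists in general. All our results concern the discrete problem: we do not evaluate the scaling limit of the integral.

The plan is the following. Section 2 parametrizes the six distances and reduces the problem to the enumeration of disks. These are counted in Section 3, which ends with our main formula \eqref{eq:main}--\eqref{eq:thin}. Section 4 compares it with the three-point function. Section 5 treats the distances of a tree, which need a separate argument and lead to formula \eqref{eq:tree}. Section 6 contains concluding remarks. The proof of the inclusion-exclusion and the calculation of the spin weights are placed in two appendices.

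\section{Quadrangulations with four marked vertices}

\subsection{A parametrization of the six distances}

Let $G(d)$, with $d=(d_{ij})$, be the generating function of planar quadrangulations with four distinct marked vertices $v_1,\dots,v_4$ at distances $d(v_i,v_j)=d_{ij}$. Such maps have no symmetries. We number the vertices so that $d_{13}+d_{24}$ is at least as large as $d_{12}+d_{34}$ and $d_{14}+d_{23}$. Since quadrangulations are bipartite, there are unique non-negative integers $s_1,\dots,s_4,a,b$ such that
\begin{equation}
\begin{aligned}
d_{12}&=s_1+a+s_2, & d_{23}&=s_2+b+s_3, & d_{13}&=s_1+a+b+s_3,\\
d_{34}&=s_3+a+s_4, & d_{14}&=s_1+b+s_4, & d_{24}&=s_2+a+b+s_4.
\end{aligned}
\label{eq:param}
\end{equation}
Indeed $2s_1=d_{12}+d_{14}-d_{24}$ and cyclically, while $2a=d_{13}+d_{24}-d_{14}-d_{23}$ and $2b=d_{13}+d_{24}-d_{12}-d_{34}$. Let $S$ be the grid $\{0,\dots,a\}\times\{0,\dots,b\}$ with paths of lengths $s_1,\dots,s_4$, the \emph{legs}, attached at $(0,0)$, $(a,0)$, $(a,b)$ and $(0,b)$. The $d_{ij}$ are the distances between the tips of the legs, and $S$ is the discrete tight span of the four points \cite{Dr}.

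Until Section 5 we assume that $a,b\geq1$. Let $\Phi$ be the generating function in which the four distances $d_{i,i+1}$ are prescribed (indices are taken modulo $4$), while we only ask that $d(v_1,v_3)\geq d_{13}$ and $d(v_2,v_4)\geq d_{24}$. It vanishes if some $s_i$ is negative. We set
\[
F(s_1,\dots,s_4;a,b)=\sum_{0\leq s_i'\leq s_i}\Phi(s_1',\dots,s_4';a,b).
\]
If $T_{ij}$ is the operator which raises $d_{ij}$ by $2$, and $\Delta_sf(s)=f(s)-f(s-1)$, then
\begin{equation}
G=(1-T_{13})(1-T_{24})\,\Phi,\qquad \Phi=\Delta_{s_1}\Delta_{s_2}\Delta_{s_3}\Delta_{s_4}F.
\label{eq:GF}
\end{equation}
Both $T_{13}$ and $T_{24}$ raise $a$ and $b$ by $1$, so it is enough to compute $F$ for $a,b\geq1$.

\subsection{Disks with four geodesic sides}

A \emph{disk} is a planar map with an outer face, rooted at a corner of this face, whose inner faces have degree $4$ and weight $g$. Its boundary need not be simple. We write $d_M$ for the graph distance in a disk $M$ between corners of the outer face.

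The graph $S$ is a disk, rooted at its first tip. If $M$ has the same perimeter, we identify its outer corners with those of $S$. The four tips then give vertices $v_1,\dots,v_4$ of $M$, which cut its boundary into four \emph{sides} $12$, $23$, $34$ and $41$. We say that $M$ has \emph{no shortcut} if $d_M\geq d_S$, and we call $Z$ the generating function of these disks.

It suffices to check this inequality between tips. Indeed, any two outer corners $p,q$ of $S$ lie on a geodesic between two tips which follows a side up to $p$ and a side after $q$.

We also need \emph{bigons}, which are disks bounded by two geodesics of length $n$ with the same endpoints. They are the disks with no shortcut when $S$ is replaced by a path. Their generating function is denoted by $B_n$.

Two simple facts will be used repeatedly. First, gluing such disks and bigons along corresponding sides creates no shortcut. A path between boundary vertices splits into portions lying in a single piece, and each portion is at least as long as the corresponding distance in $S$. Second, call \emph{$ij$-geodesic} a geodesic between $v_i$ and $v_j$. In any map obeying the distance constraints of $\Phi$:
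\begin{itemize}
\item[(D)] a $12$-geodesic never meets a $34$-geodesic, and it can meet a $23$-geodesic only within distance $s_2$ of $v_2$. The same holds after a cyclic shift of the indices.
\end{itemize}
Otherwise, rerouting at a common vertex would give $d_{13}+d_{24}\leq d_{12}+d_{34}$ in the first case, and $d(v_1,v_3)<d_{13}$ in the second.

\subsection{Cutting the sphere into two disks}

We now express $F$ in terms of $Z$. We cut along leftmost geodesics launched in two directions, a device borrowed from \cite{BGM}.

\step{Strict sides.} A side of a disk is \emph{strict} if it is the only geodesic between its endpoints. In a disk with no shortcut, cut along the $12$-geodesic farthest from the side $12$. This gives a bigon and a disk with no shortcut whose side $12$ is strict, and gluing is the inverse operation. By (D), we may do the same independently for the side $34$. Hence disks $M$ with strict sides $12$ and $34$ are counted by $Z/(B_{d_{12}}B_{d_{34}})$. Likewise, disks $M'$ with strict sides $23$ and $41$ are counted by $Z/(B_{d_{23}}B_{d_{14}})$.

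In $M$ or $M'$, two outer corners at the same vertex must face each other along a leg of $S$. One of their two sides is strict, so these sides coincide from there to the tip. Each disk therefore consists of a part with a simple boundary, and of four dangling paths ending at the $v_i$, possibly of length $0$. We call these paths \emph{tails}.

A pair $(M,M')$ is \emph{reduced} if, for each $i$, at least one of its two tails at $v_i$ has length $0$. Any pair comes from a unique reduced pair, with parameters $s_i'\leq s_i$, by lengthening both tails at $v_i$ by $s_i-s'_i$.

Gluing $M$ to the mirror image of $M'$ turns a reduced pair into a quadrangulation counted by $\Phi$: a tail of one disk simply zips together two sides of the other. We call \emph{seams} the images of the sides, and place $M$ on the left of the closed path $v_1v_2v_3v_4$. Let us show that this gluing is a bijection.

\step{Canonical geodesics.} Take a quadrangulation counted by $\Phi$. Let $H$ be the union of its $12$-geodesics, oriented toward $v_2$, and call \emph{level} the distance from $v_1$. By (D), a single face $\varphi$ of $H$ contains all the $34$-geodesics. Let $\cE$ be the set of edges of $H$ going from level $s_1$ to level $s_1+1$. Removing $\cE$ splits $H$ into exactly two connected parts, so $\cE$ is dual to a simple cycle.

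The face $\varphi$ touches both parts. Indeed, by (D), a geodesic from $v_4$ to $v_1$ first hits $H$ in the lower part, and a geodesic from $v_3$ to $v_2$ first hits it in the upper part. Hence exactly one edge $e\in\cE$ has $\varphi$ on its left. We extend $e$ to the unique $12$-geodesic $\gamma_{12}$ such that no edge of $H$ leaves it on the left after $e$, and no edge of $H$ enters it on the left before $e$. The same rule defines $\gamma_{32}$, $\gamma_{34}$ and $\gamma_{14}$, each oriented from its odd end to its even end.

\step{Cutting gives a reduced pair.} Suppose that $\gamma_{12}$ and $\gamma_{32}$ meet at $w\neq v_2$. By (D), both have passed their distinguished edge. Each of them therefore leaves $w$ by the first edge leading closer to $v_2$ which is found on the left of its incoming edge. If these two outgoing edges were different, they would alternate around $w$ with the two incoming ones. Up to their next meeting, the two paths would then form a cycle separating $v_1$ from $v_3$. This is impossible: each vertex of this cycle lies on both a $12$-geodesic and a $23$-geodesic, so by (D) the cycle avoids $\gamma_{14}\cup\gamma_{34}$.

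The two paths thus merge at their first meeting, and the same holds at the other $v_i$. The four paths form a simple cycle with four dangling paths, each lying on one side of the cycle. Cutting along them gives two disks $M,M'$, and at most one of them has a non-trivial tail at $v_i$. They have no shortcut, since cutting cannot decrease distances.

It remains to check strictness, say for the side $12$ of $M$. Let $\gamma$ be a $12$-geodesic of $M$. If it avoided $e$, then one of its excursions would enclose, together with the side $12$, a part of $M$ lying on the left of $e$. This part is bounded by edges of $H$ and does not contain $v_3$, which contradicts the choice of $e$. So $\gamma$ uses $e$, and the rule defining $\gamma_{12}$ forces $\gamma=\gamma_{12}$.

\step{The seams are canonical.} Conversely, glue a reduced pair, and let $e$ be the edge of the seam $12$ which belongs to $\cE$. By (D), no other edge of $\cE$ lies on a seam.

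Suppose that an inner edge of $M$ belongs to $\cE$, or is an edge of $H$ which leaves the side $12$ after $e$ or enters it before $e$. Extend it within $H$ until both of its ends are on the boundary of $M$. By (D), its upper end is on the side $12$ or $23$, and its lower end is on the side $12$ or $41$. Following these sides to $v_2$ and $v_1$ gives a second $12$-geodesic in $M$, which is excluded. The analogous statements hold for the other three strict sides.

At a vertex after $e$, an edge on the left of the seam $12$ is an inner edge of $M$, except along the tail of $M$ at $v_2$. There it may also be the incoming edge of the seam $32$, or an inner edge of $M'$ attached to the side $23$. By the previous paragraph, none of these edges leads closer to $v_2$. The same argument applies before $e$, so the seam obeys the extension rule.

Finally, the face of $H$ on the left of $e$ contains a curve running from $e$ to the right-hand side of an edge of $\cE$. No edge of $\cE$ has $M$ on its right, so this curve meets one of the other three seams outside $H$. These three seams, with $H$ removed, form a connected set containing $v_3$. The face is therefore $\varphi$, and the seam is $\gamma_{12}$.

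\vskip .2cm
Reduced pairs are thus counted by $\Phi$ and arbitrary pairs by $F$, so that
\begin{equation}
F=\frac{Z^2}{B_{d_{12}}B_{d_{23}}B_{d_{34}}B_{d_{14}}}.
\label{eq:glue}
\end{equation}

\section{Enumeration of disks with no shortcut}

\subsection{An inclusion-exclusion formula for boundary distances}

A \emph{diagram} $\Gamma$ is a finite family of curves in general position in a round disk, considered up to deformation. The curves are closed, or end at $2n$ given points of the outer circle. We write $|\Gamma|$ for the number of crossings. The $2n$ points cut the circle into arcs, and $d_\Gamma(p,q)$ is the least number of times that a generic path between the arcs $p$ and $q$ must cross the curves.

By duality, disks of perimeter $2n$ are the diagrams in which every connected component reaches the circle. Faces become crossings, vertices become regions, and boundary distances are preserved.

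A \emph{smoothing} of $\Gamma$ is obtained by deciding, at each crossing, to keep it or to reconnect its four branches in one of the two non-crossing ways. There are $3^{|\Gamma|}$ smoothings. For a perfect matching $\tau$ of the $2n$ points, drawn with straight chords, $d_\tau(p,q)$ is the number of chords separating $p$ from $q$. We prove in Appendix A that, for every diagram $\Gamma$ and every matching $\tau$,
\begin{equation}
\mathbf 1\{d_\Gamma\geq d_\tau\}=\sum_{\widetilde\Gamma\ \text{smoothing of}\ \Gamma}(-1)^{|\widetilde\Gamma|-|\tau|}\ \mathbf 1\{d_{\widetilde\Gamma}=d_\tau\}.
\label{eq:IE}
\end{equation}
The link between diagrams and matchings comes from the theory of planar electrical networks \cite{CGV,CIM}. Formula \eqref{eq:IE} is a close relative of Lam's theorem that the uncrossing order on matchings is Eulerian \cite{La}, and of the inclusion-exclusion over subwords in \cite{KM}.

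The distance between two vertices of $S$ is the number of dual curves separating them. Hence $d_S=d_\tau$ for a matching with $|\tau|=ab$, and \eqref{eq:IE} replaces the inequality defining $Z$ by an equality.

\subsection{A spin model on the rectangle}

Insert \eqref{eq:IE} in the definition of $Z$, and record each smoothed crossing by a \emph{rung} joining the two reconnected branches. A rung has weight $g$ and a kept crossing has weight $-g$. The components of $\widetilde\Gamma$ which reach the circle are dual to a disk $N$. The other components, which we call \emph{floating}, do not affect distances, so the constraint reads $d_N=d_S$.

Consider the region associated with a vertex of $N$, and suppose that $k$ rung ends lie on its border. The region is filled with rungs and floating curves, all connected to the border. Let $m_k$ be the total weight of these fillings.

Color the complement of the floating curves as a checkerboard, with white along the border. Any crossing can be smoothed so that its rung lies in a black part, and conversely. This changes the sign of the weight, so the fillings containing a crossing or a black rung cancel out. What remains are empty black disks joined by rungs to each other and to the border. Viewing the border as one more vertex, we see that \emph{$m_k$ counts rooted planar maps whose root vertex has degree $k$}, with a weight $g$ per edge.

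Attach to the vertices $v$ of $N$ independent formal variables $\lambda_v$ with moments $\langle\lambda_v^k\rangle=m_k$. Along the piece of curve dual to an edge $vv'$, the rung ends of the two sides are shuffled arbitrarily. Therefore
\begin{equation}
Z=(-1)^{ab}\sum_{N:\ d_N=d_S}(-g)^{\#\text{inner faces of }N}\Big\langle\prod_{\text{edges }vv'}\frac1{1-\lambda_v-\lambda_{v'}}\Big\rangle .
\label{eq:ZN}
\end{equation}

Disks with $d_N=d_S$ are very rigid. Their boundary vertices are those of $S$. For $0\le i\le a$, any geodesic from $(i,0)$ to $(i,b)$ has length $b$. Along it, the distances to $(0,0)$ and to $(a,0)$ must increase at each step, so they equal $i+j$ and $a-i+j$ after $j$ steps. The same two values are found after $i$ steps along any geodesic from $(0,j)$ to $(a,j)$. Two such geodesics meet by planarity, and they can only meet at these positions. All of them thus pass through one and the same vertex, which we call $(i,j)$.

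So $N$ contains a canonical copy of $S$, possibly with multiple edges. Neither a double edge nor an elementary square encloses another vertex of $S$, since that vertex is joined to the boundary by a straight grid path avoiding the cycle. Hence $N$ is obtained from $S$, in a unique way, by two substitutions:
\begin{itemize}
\item each edge is replaced by a disk of perimeter $2$;
\item each square is replaced by a \emph{core}, that is, a disk with a simple boundary of length $4$ in which no inner edge doubles a boundary edge.
\end{itemize}
Conversely, these substitutions never change the boundary distances.

Let $K_{12}=K(\lambda_1,\lambda_2)$ be the sum of the weights in \eqref{eq:ZN} over disks of perimeter $2$, averaged over inner vertices only. Let $C(\lambda_1,\dots,\lambda_4)$ be the same sum over disks with a simple boundary of length $4$. Such a disk is a core surrounded by four disks of perimeter $2$. Setting $V=-C/(K_{12}K_{23}K_{34}K_{14})$, which absorbs the sign $(-1)^{ab}$, we arrive at
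\begin{equation}
Z=\Big\langle\prod_{\text{edges of }S}K\prod_{\text{squares of }S}V\Big\rangle .
\label{eq:spin}
\end{equation}
The same formula gives $B_n$ when $S$ is a path of length $n$.

\subsection{The weights of the model}

We use the customary parameter $x=g+7g^2+59g^3+\cdots$, together with a few abbreviations:
\begin{equation}
\begin{aligned}
&g=\frac{xP}{A^2},\qquad P=1+x+x^2,\qquad A=1+4x+x^2,\\
&R=A/P,\qquad u_k=1-x^k,\qquad c=u_1u_2.
\end{aligned}
\label{eq:x}
\end{equation}
The symbol $\E$ denotes integration of each variable $y$ against the semicircle law $\sqrt{4x-y^2}\,dy/(2\pi x)$. The formulas below may be read as formal series, or numerically for small $x>0$. We define
\begin{align}
D_t(y)&=1-ty+xt^2,\label{eq:D}\\
\cP(y,y')&=\frac{u_2}{h(y,y')},\qquad h(y,y')=u_2^2-(1+x^2)yy'+x(y^2+y'^2),\label{eq:P}\\
\cQ(y_1,y_2,y_3,y_4)&=\frac{(1+x^2)\big(u_2^2-x(y_1y_3+y_2y_4)\big)+x^2(y_1+y_3)(y_2+y_4)}{u_2},\label{eq:Q}
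\end{align}
where the arguments of $\cQ$ are listed in cyclic order around a square. With $Y(t)=xt+1/t$ and $h_{ij}=h(y_i,y_j)$, direct expansion gives
\begin{equation}
\begin{aligned}
&D_t(y)=t\,(Y(t)-y),\qquad D_r(Y(t))=(1-xrt)(1-r/t),\\
&h(Y(t),y)=D_{xt}(y)D_{1/t}(y),\qquad u_2\,\cQ=\frac{h_{23}h_{14}-h_{12}h_{34}}{(y_1-y_3)(y_2-y_4)}.
\end{aligned}
\label{eq:alg}
\end{equation}

The only integral that we need is the case $q=0$ of the Askey--Wilson integral \cite{AsW}. For $|t_i|<x^{-1/2}$, it reads
\begin{equation}
\E\prod_{i=1}^4\frac1{D_{t_i}(y)}=\frac{1-x^2t_1t_2t_3t_4}{\prod_{i<j}(1-xt_it_j)}.
\label{eq:AW}
\end{equation}
Since $h$ factorizes, it implies
\begin{equation}
\E_y\,\frac{\cP(y,y')}{D_r(y)D_t(y)}=\frac{1-x^3rt}{1-xrt}\ \frac1{D_{xr}(y')D_{xt}(y')}.
\label{eq:edge}
\end{equation}

In Appendix B, we show that the ingredients of \eqref{eq:spin} are
\begin{align}
&\lambda=1-\frac{D_x(y)}{A\,D_1(y)},\qquad \langle f\rangle=\frac{c^3}{u_3}\ \E\,\frac{f}{D_1^3D_x},\label{eq:rho}\\
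&K_{12}=\frac{A}{c^2u_2}\,\cP(y_1,y_2)\prod_{i=1}^2D_1(y_i)D_x(y_i),\qquad V=\frac{gc^2u_2\,\cQ(y_1,\dots,y_4)}{\prod_{i=1}^4D_x(y_i)}.\label{eq:KV}
\end{align}

\subsection{Explicit expressions}

Let us first integrate over the legs. By \eqref{eq:edge} and induction on $n$, a path of length $n$ hanging from a vertex with variable $y$ contributes
\[
R^n\,\frac{u_{n+1}u_{n+2}}{u_1u_2}\,\frac{D_1(y)}{D_{x^n}(y)}.
\]
Averaging over $y$ with \eqref{eq:AW}, we recover a formula of \cite{BGgeo}:
\begin{equation}
B_n=R^n\,\frac{u_1u_{n+3}}{u_3u_{n+1}}.
\label{eq:B}
\end{equation}
A vertex of the grid incident to $k$ grid edges and $f$ squares collects the factor $D_1^{k-3}D_x^{k-1-f}$. This is $D_1/D_x$ in the interior, $1$ on a side and $1/D_1$ at a corner. There are $(a+1)(b+1)$ vertices, $2ab+a+b$ edges and $ab$ squares. Collecting the constants, we get
\begin{equation}
Z=\frac{x^{ab}R^{a+b+s_1+\dots+s_4}}{u_1u_2u_3}\prod_{i=1}^4u_{s_i+1}u_{s_i+2}\times J,
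\label{eq:ZJ}
\end{equation}
where $J$ is the $\E$-average over the whole grid of a product with $\cP$ on each edge, $\cQ$ on each square, $D_1/D_x$ at each inner vertex, and $1/D_{x^{s_i}}$ at the $i$-th corner.

The boundary of the grid can now be integrated out, thanks to the identity
\begin{equation}
\E_{y_1}\frac{\cP(y_1,y_2)\,\cP(y_1,y_4)\,\cQ(y_1,y_2,y_3,y_4)}{D_r(y_1)}=\frac{D_{x^2r}(y_3)}{D_{xr}(y_2)D_{xr}(y_4)}.
\label{eq:corner}
\end{equation}
To prove it, put $y_3=Y(t)$. By \eqref{eq:alg} and \eqref{eq:edge}, the left hand side equals
\[
\frac{-t(1-x^3rt)}{(1-xrt)(y_2-y_4)}\left(\frac{D_{1/t}(y_2)}{D_{xr}(y_2)}-\frac{D_{1/t}(y_4)}{D_{xr}(y_4)}\right)=\frac{(1-x^3rt)(1-x^2r/t)}{D_{xr}(y_2)D_{xr}(y_4)},
\]
which is the right hand side.

Consider an outer row or column with $n\geq0$ edges, whose only vertex weights are $1/D_r$ and $1/D_t$ at its ends. Integrating it out produces the factor
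\begin{equation}
\frac{1-x^{n+3}rt}{1-x^{n+1}rt}
\label{eq:row}
\end{equation}
and puts weights $1/D_{xr}$ and $1/D_{xt}$ at the ends of the next one. For $n=0$ this is \eqref{eq:edge}. For $n>0$, apply \eqref{eq:corner} to the first vertex, and then the statement for $n-1$ with $r$ replaced by $xr$. The two factors $D_{x^2r}$ cancel.

If $a,b\geq2$, we remove in this way the bottom and top rows, then the left and right columns. The four factors \eqref{eq:row} are the ratios $u_{d_{i,i+1}+3}/u_{d_{i,i+1}+1}$. If $b=1$, we remove $a$ successive columns instead, and finish with \eqref{eq:edge} and \eqref{eq:AW}. This gives $J=u_{d_{13}+d_{24}+2}/\prod_{i<j}u_{d_{ij}+1}$, and the case $a=1$ is symmetric.

Inserting \eqref{eq:B} and \eqref{eq:ZJ} in \eqref{eq:glue}, we obtain our main result. \emph{For all $a,b\geq1$ and $s_1,\dots,s_4\geq0$, the four-point function is given by \eqref{eq:GF} with}
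\begin{equation}
\boxed{\ F=x^{2ab}\,\frac{u_3^2}{u_1^6u_2^2}\ \prod_{i=1}^4\left(u_{s_i+1}^2\,u_{s_i+2}^2\ \frac{u_{d_{i,i+1}+3}}{u_{d_{i,i+1}+1}}\right)\times I^2.\ }
\label{eq:main}
\end{equation}
\emph{For $a,b\geq2$, the quantity $I$ is the integral}
\begin{equation}
I=\E\left[\ \prod_{\text{vertices}}\frac{1+x-y}{1+x^3-xy}\ \prod_{\text{edges}}\cP\ \prod_{\text{squares}}\cQ\ \prod_{i=1}^4\frac1{D_{x^{s_i+2}}(y_{w_i})}\right]
\label{eq:I}
\end{equation}
\emph{over the grid $\{1,\dots,a-1\}\times\{1,\dots,b-1\}$, whose corners $w_1=(1,1)$, $w_2=(a-1,1)$, $w_3=(a-1,b-1)$ and $w_4=(1,b-1)$ may coincide. For $\min(a,b)=1$, it is the product}
\begin{equation}
I=\frac{u_{d_{13}+d_{24}+2}}{u_{d_{13}+1}\,u_{d_{24}+1}\prod_{i=1}^4u_{d_{i,i+1}+3}}.
\label{eq:thin}
\end{equation}

Here are two checks, with all $s_i=0$. For $a=b=1$ we find
\[
G=\frac{x^2u_1^2u_2^2u_6^2}{u_3^2u_4^4}=g^2+12g^3+\cdots.
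\]
The first term is the bare $4$-cycle. The second counts the $4$ ways of adding a vertex adjacent to two opposite vertices, and the $8$ ways of doubling an edge with a leaf inside.

For $a=2$ and $b=1$, formula \eqref{eq:ZJ} gives $Z=g^2+20g^3+286g^4+\cdots$. Here $Z$ counts disks with a simple boundary of length $6$ and no edge along two given diagonals. It must therefore equal $\kappa_6-2\kappa_4^2/\kappa_2$, where $\kappa_n$ counts disks with a simple boundary of length $n$. This agrees with the classical expansions $\kappa_2=1+2g+9g^2+\cdots$, $\kappa_4=g+10g^2+90g^3+\cdots$ and $\kappa_6=3g^2+56g^3+756g^4+\cdots$.

\section{A comparison with the three-point function}

The three-point function of \cite{BG} is a triple difference of a ratio of products of $u_k$'s. It is therefore a single rational function of $x$ and of the three quantities $x^{s_i}$. Let us see how much of this structure survives for four points.

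\step{Rationality at fixed distances.} Integrate the variables of \eqref{eq:I} row by row, from left to right. When its turn comes, a vertex carries a rational function of its variable, with poles among the $Y(x^k)$. This function vanishes at infinity: the first vertex has its corner weight, and any other vertex has received one more pole than zeros from the previous steps. The function is thus a linear combination of the $1/D_r$ and of their derivatives in $r$, taken at $r=x^k$.

Each term is integrated by \eqref{eq:corner} or its derivatives. In the last row and column we use \eqref{eq:edge} with $t=0$, and at the last vertex we use $\E[1/D_r]=1$. Only powers of $x$ and factors $u_k$ appear in the denominators. Hence, \emph{for $a,b\geq1$, the four-point function is a rational function of $x$ whose poles are roots of unity}, and this procedure computes it.

\step{The dependence on the distances.} A sequence $f_a$ is \emph{$x$-holonomic} if, for large $a$, it satisfies a non-trivial linear recursion whose coefficients are polynomials in $x$ and $x^a$. This class is stable under sums, and under multiplication by $x^{ka}$ or by a rational function of $x$ and $x^a$. It contains \eqref{eq:main} for $b=1$.

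Now take $b=2$ and $f_a=F(0,0,1,1;a,2)$. When $s_1=s_2=0$, the triangle inequality gives $\Phi=G$, so $f_a$ is a sum of four values of $G$. Suppose that $f_a$ is $x$-holonomic. Then so is the corresponding sequence $I_a^2$. Fix $x\in(0,1)$ at which its recursion is non-trivial. The integration procedure above is valid for this $x$, so $I_a$ is still given by \eqref{eq:I}.

Set $e_k=1/D_{x^k}$ and $w=D_1/D_x$. The operator $\cT f(y')=\E_y[\cP(y,y')w(y)f(y)]$ is compact and self-adjoint for the scalar product $(f,f')=\E[wff']$. It is positive, because $\cP$ is the Poisson kernel of the Chebyshev polynomials, with eigenvalues $x^n$. We have $I_a=(e_2e_3,\cT^{a-2}(e_2e_3))$. Partial fractions and \eqref{eq:edge} give, for $k\geq2$,
\[
x\,\cT e_k=\frac{u_ku_{k+1}\,e_{k+1}-c\,e_2}{u_{k-1}u_{k+2}}.
\]
It follows that, for small $\eta$,
\[
\sum_{n\geq0}(x\eta\cT)^ne_2=\frac1{c\,L(\eta)}\sum_{n\geq0}\eta^{n}\,\frac{u_{n+1}}{u_{n+3}}\,e_{n+2},
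\]
where
\[
L(\eta)=\sum_{n\geq0}\frac{\eta^n}{u_{n+2}u_{n+3}}=\sum_{j\geq0}\frac{x^{2j}u_{j+1}}{u_1(1-\eta x^j)}.
\]
Since $\E[(1-y)e_k]=u_{k+1}$, we deduce
\begin{equation}
\sum_{n\geq0}(x\eta)^n\,\E[(1-y)\,\cT^ne_2]=\frac1{u_2(1-\eta)(1-x\eta)L(\eta)}.
\label{eq:res}
\end{equation}

For $m\geq1$, the function $L$ increases from $-\infty$ to $+\infty$ on $(x^{1-m},x^{-m})$, and has one zero $\eta_m$ there. For fixed $r\in(x,1)$, dominated convergence gives
\[
\lim_{m\to\infty}x^{-m}L(rx^{-m})=-\frac1{ru_1}\sum_{j\geq0}x^ju_{j+1}<0.
\]
So $x^m\eta_m$ tends to $1$ while staying smaller than $1$. The $\eta_m$ therefore lie in infinitely many orbits of the group $x^{\mathbb Z}$.

By \eqref{eq:res}, each $1/(x\eta_m)$ is an eigenvalue of $\cT$ on which $e_2$ has a non-zero component. The product $e_2e_3$ is a non-zero linear combination of $e_2$ and $\cT e_2$, so it has the same property with at most one exception. Thus $I_{n+2}$ is the $n$-th moment of a finite positive atomic measure with bounded support, whose atoms meet infinitely many orbits. The same is then true of $I_{n+2}^2$, with a measure that we call $\nu$.

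The recursion would read $\sum_k\int(x^k\mu)^np_k(\mu)\,d\nu(\mu)=0$ for all large $n$, with finitely many polynomials $p_k$. The sum of the images of the measures $p_k\nu$ under $\mu\mapsto x^k\mu$ would then vanish on $(0,\infty)$. Let $k_0$ be the least index with $p_{k_0}\neq0$, and let $\mu$ be the largest atom of $\nu$ in some orbit. The mass at $x^{k_0}\mu$ is $p_{k_0}(\mu)\nu(\{\mu\})$, so $p_{k_0}(\mu)=0$. This gives infinitely many roots, a contradiction.

We conclude that \emph{the four-point function is not $x$-holonomic in the distances}. In particular, it is not a rational function of $x$, $x^a$ and the $x^{s_i}$, even for $b=2$.

\section{Tree-like distances}

There remains the case $ab=0$, where $S$ is a tree. After renumbering, we may assume that $b=0$ and $a\geq0$. We call $v_1,v_4$ \emph{partners}, and likewise $v_2,v_3$.

Let $\Psi$ count quadrangulations in which the distances between partners are $d_{14}$ and $d_{23}$, while each of the other four distances lies in $\{d_{ij},d_{ij}+2,\dots\}$. Let $\Phi'$ be the analog of $\Phi$ with $v_2$ and $v_3$ exchanged, so that its diagonals are $12$ and $34$. With these definitions, which make sense for any $d$, we have
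\[
\Phi=(1-T_{12})(1-T_{34})\Psi,\qquad \Phi'=(1-T_{13})(1-T_{24})\Psi.
\]
Put $T=T_{12}T_{34}T_{13}T_{24}$ and
\begin{align*}
U_0&=(1-T_{12}T_{13})(1-T_{12}T_{24})(1-T_{34}T_{13})(1-T_{34}T_{24}),\\
U&=T_{13}+T_{24}-T_{13}T_{24}(1+T_{12}+T_{34}-T),\\
U'&=T_{12}+T_{34}-T_{12}T_{34}(1+T_{13}+T_{24}-T).
\end{align*}
Writing everything in terms of $\Psi$ and expanding the polynomials, we find $(1-T)G=U_0\Psi-U\Phi-U'\Phi'$. Therefore
\begin{equation}
\boxed{\ G=\sum_{n\geq0}T^n\big(U_0\Psi-U\Phi-U'\Phi'\big),\ }
\label{eq:tree}
\end{equation}
where finitely many terms contribute to each order in $g$.

Every monomial of $U$ raises $d_{13}+d_{24}$ more than $d_{12}+d_{34}$. So $\Phi$ is only needed for $a,b\geq1$, where it is given by \eqref{eq:main}, and the same holds for $\Phi'$. The operators $U_0$ and $T$ preserve the condition $b=0$, but may produce a value $s_i=-1$. The two lower bounds involving $v_i$ can then be raised by $2$ without changing $\Psi$, because of the bounds on its partner, and this restores $s_i=0$. We are left with computing $\Psi$ for $b=0$ and $s_i\geq0$. This can be done with Vorono\"\i\ cells, by the method of \cite{BG}.

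\step{A coding by labelled maps.} Fix integers $\sigma_i$, called \emph{delays}. Miermont's bijection \cite{Mi} applies to quadrangulations with marked vertices $v_i$, the \emph{sources}, such that $d(v_i,v_j)-|\sigma_i-\sigma_j|$ is positive and even for $i\neq j$. It sends them to the planar maps with one face $f_i$ per source, and with integer vertex labels which differ by at most $1$ along edges and have minimum $\sigma_i+1$ around $f_i$. Faces of the quadrangulation become edges.

The vertices of the labelled map are those of the quadrangulation other than the sources. Their label is $\ell(v)=\min_i(d(v,v_i)+\sigma_i)$, and the minimum is attained at $i$ if $v$ is incident to $f_i$. The source $v_i$ lies inside $f_i$, and each edge of the quadrangulation lies inside a single face.

We set $\theta_1=\theta_4=a$, $\theta_2=\theta_3=0$, $\theta_{ij}=\max(\theta_i,\theta_j)$ and $\sigma_i=\theta_i-s_i$, so that
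\[
d_{ij}=2\theta_{ij}-\sigma_i-\sigma_j.
\]
We take as sources the $v_i$ with $s_i>0$, which include at least one of any two partners. The bijection then applies to every quadrangulation counted by $\Psi$. If $s_i=0$, we keep $v_i$ as a marked vertex of the labelled map. Let $\cC_i$ be the set of vertices incident to $f_i$ if $s_i>0$, and $\cC_i=\{v_i\}$ otherwise. The image is characterized by three conditions:
\begin{itemize}
\item[$(\mathrm C_1)$] each marked vertex $v_i$ has label $\theta_i$;
\item[$(\mathrm C_2)$] for $i\neq j$, the labels on $\cC_i\cap\cC_j$ are at least $\theta_{ij}$;
\item[$(\mathrm C_3)$] this bound is attained if $v_i$ and $v_j$ are partners.
\end{itemize}

Indeed, start from a quadrangulation counted by $\Psi$. If $s_i=0$, then $d(v_i,v_j)+\sigma_j\geq\theta_i$ for all sources, with equality for the partner. This is $(\mathrm C_1)$. For $v\in\cC_i\cap\cC_j$, we have $2\ell(v)\geq d_{ij}+\sigma_i+\sigma_j$, which is $(\mathrm C_2)$. For partners, let $v$ be the vertex at distance $s_i$ from $v_i$ on an $ij$-geodesic. The vertices before $v$ have labels smaller than $\theta_i$, so by $(\mathrm C_2)$ the geodesic cannot leave $f_i$ before $v$. Thus $v\in\cC_i$, which is also clear if $s_i=0$. Likewise $v\in\cC_j$, and $(\mathrm C_3)$ follows.

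Conversely, assume the three conditions. Any path from $v_i$ to $v_j$ visits $\cC_i\cap\cC_k$ for some $k\neq i$, and so reaches a label at least $\theta_i$. By symmetry, it reaches a label at least $\theta_{ij}$. Since $\ell$ changes by $\pm1$ along edges and $\ell(v_i)=\sigma_i$, its length lies in $\{d_{ij},d_{ij}+2,\dots\}$. For partners, $(\mathrm C_3)$ provides a path of length $d_{ij}$.

\step{Enumeration.} Let $\mathcal N(m,\phi)$ count the labelled maps satisfying $(\mathrm C_1)$ in which the labels around $f_i$ are larger than $m_i$, and those on $\cC_i\cap\cC_j$ are at least $\phi_{ij}$ for $i\ne j$. With $\nabla_mf(m)=f(m)-f(m+1)$, we have
\begin{equation}
\Psi=\nabla_{\phi_{14}}\nabla_{\phi_{23}}\Big(\prod_{i:\,s_i>0}\nabla_{m_i}\Big)\,\mathcal N\ \Big|_{m_i=\sigma_i,\ \phi_{ij}=\theta_{ij}}.
\label{eq:Psi}
\end{equation}
Remove unmarked leaves repeatedly, then erase unmarked vertices of degree $2$. This leaves a \emph{scheme}, that is, a planar map with the same faces and marked vertices in which unmarked vertices have degree at least $3$. There are finitely many schemes, and they have no symmetries.

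The removed parts are counted by two series from \cite{BDG} and \cite{BG}:
\[
R_s=R\,\frac{u_su_{s+3}}{u_{s+1}u_{s+2}},\qquad X_{s,t}=\frac{u_3u_{s+1}u_{t+1}u_{s+t+3}}{u_1u_{s+3}u_{t+3}u_{s+t+1}}.
\]
The first counts trees with positive labels and root label $s$. For the second, consider a scheme edge between $f_i$ and $f_j$, where possibly $i=j$, and put $\omega_r=gR_{r-m_i}R_{r-m_j}$. Then $\xi_r=\omega_rX_{r-m_i,r-m_j}$ counts the paths from $r$ to $r$ with steps $0,\pm1$ which stay at least $r$, with a weight $\omega_k$ per visit to $k$.

Decompose the sequence of labels along the edge according to its minimum $k$. If its end labels are $\ell$ and $\ell'$, the edge receives the weight
\[
\Pi_{ij}(\ell,\ell')=\frac g{\omega_\ell\,\omega_{\ell'}}\Big(\sum_{k=k_{ij}}^{\min(\ell,\ell')}\ \prod_{r=k}^{\ell}\xi_r\prod_{r=k+1}^{\ell'}\xi_r-\delta_{\ell,\ell'}\,\omega_\ell\Big),
\]
where $k_{ij}=\max(m_i+1,m_j+1,\phi_{ij})$ and $\phi_{ii}=-\infty$. Finally,
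\begin{equation}
\mathcal N=\sum_{\text{schemes}}\ \sum_{\text{labels}}\ \prod_{\text{corners}}R_{\ell-m_i}\prod_{\text{edges}}\Pi_{ij}(\ell,\ell').
\label{eq:N}
\end{equation}
Here the labels of the scheme vertices are only subject to $(\mathrm C_1)$ and to the lower bounds defining $\mathcal N$, and the factor $R_{\ell-m_i}$ belongs to a corner of $f_i$ with label $\ell$. Equations \eqref{eq:tree}--\eqref{eq:N} give the four-point function for all tree-like distances.

\section{Conclusion}

The four-point function of planar quadrangulations is given by \eqref{eq:GF} and \eqref{eq:main} when the tight span of the four points contains a true rectangle, and by the less compact series \eqref{eq:tree} otherwise. As for three points, the answer is built from a square, which accounts for the two sides of a geodesic polygon. The new feature is the two-dimensional integral \eqref{eq:I}, and Section 4 shows that it cannot be replaced by a holonomic expression.

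Rescaled quadrangulations converge to the Brownian sphere \cite{LG,Mi2}. The law of the six distances between four random points of that space is therefore encoded in the behavior of \eqref{eq:I} when $x=e^{-\epsilon}$ and all six parameters are of order $1/\epsilon$. We have not evaluated this limit. Formula \eqref{eq:IE} holds for any number of boundary points. With more marked vertices, however, three curves may cross pairwise, and the rigidity used in Section 3.2 is then lost.

\appendix

\section{Proof of the inclusion-exclusion formula}

In the free abelian group generated by the distance functions, set
\[
\Theta(\Gamma)=\sum_{\widetilde\Gamma\ \text{smoothing of}\ \Gamma}(-1)^{|\widetilde\Gamma|}\,[d_{\widetilde\Gamma}].
\]
A matching is determined by its distances, since its chords can be read from their second differences. So \eqref{eq:IE} follows from
\begin{equation}
\Theta(\Gamma)=\sum_{\tau:\ d_\tau\leq d_\Gamma}(-1)^{|\tau|}\,[d_\tau].
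\label{eq:Theta}
\end{equation}
We prove this by induction on the number of crossings, and then on the number of curves. The empty diagram is trivial.

A \emph{lens} is a closed subdisk bounded by a Jordan curve made of one or two pieces of curves of $\Gamma$, and of at most one arc of the outer circle. There are five kinds of lenses with no curve inside: a circle, a half-disk, a triangle resting on the outer circle, a monogon and a bigon. We treat each kind, and then show that one of them can always be produced.

\step{Circles and half-disks.} An empty circle can be erased without changing either side of \eqref{eq:Theta}. An empty half-disk is bounded by a curve joining two consecutive endpoints. The two neighboring arcs are at distance $0$, so every $\tau$ in \eqref{eq:Theta} matches these endpoints. We may erase the curve and use induction.

\step{A triangle on the outer circle.} Suppose that the two curves starting at the ends of an arc $p$ cross each other immediately, and let $p_\pm$ be the neighbors of $p$. Smoothing this crossing gives either a diagram $\Gamma'$ in which it is simply removed, or a diagram $\Gamma''$ in which the regions of $p_-$ and $p_+$ are merged. We have $d_\Gamma=Xd_{\Gamma'}$, where the operation $X$ only changes distances from $p$, according to
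\[
Xd(p,q)=\min\big(d(p_-,q),d(p_+,q)\big)+1\qquad(q\neq p).
\]
The same holds for all smoothings, so $\Theta(\Gamma)=\Theta(\Gamma'')+(1-X)\Theta(\Gamma')$. Both terms are known by induction.

The function $d_{\Gamma''}$ is the largest pseudo-distance below $d_\Gamma$ which vanishes on $(p_-,p_+)$. Hence $\Theta(\Gamma'')$ is the part of \eqref{eq:Theta} in which $\tau$ matches the two ends of $p$.

If $\tau$ matches these two ends, or if its chords at these ends cross, then $Xd_\tau=d_\tau$, and $1-X$ kills the term. Otherwise, no arc $q$ is separated from $p$ by both chords, so that
\[
d_\tau(p,q)=\max\big(d_\tau(p_-,q),d_\tau(p_+,q)\big)-1.
\]
Moreover $Xd_\tau=d_{\tau^+}$, where $\tau^+$ is obtained by exchanging the two ends, and $|\tau^+|=|\tau|+1$.

In any diagram, $d(p,q)$ lies between $\max_\pm d(p_\pm,q)-1$ and $\min_\pm d(p_\pm,q)+1$. The three conditions $d_\tau\leq d_{\Gamma'}$, $d_\tau\leq d_\Gamma$ and $d_{\tau^+}\leq d_\Gamma$ are therefore equivalent, since each amounts to the same inequality away from $p$. This is the lifting property which is also used in \cite{La}. So $(1-X)\Theta(\Gamma')$ gives all the remaining terms of \eqref{eq:Theta}, grouped in pairs $\{\tau,\tau^+\}$.

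\step{Local moves.} The function $d_\Gamma$ depends on the part of $\Gamma$ inside a subdisk only through the boundary distances of that part. Hence replacing this part by another one with the same $d$ and the same $\Theta$ changes neither side of \eqref{eq:Theta}. This applies to three moves:
\begin{itemize}
\item removing an empty monogon;
\item replacing an empty bigon by a single crossing;
\item flipping an empty triangle, that is, pushing one side across the opposite crossing.
\end{itemize}
Distances are clearly preserved. For the monogon, $\Theta$ is preserved because $1+1-1=1$. A bare bigon and a bare triangle have a crossing next to their outer circle, so they satisfy \eqref{eq:Theta} by the previous step and induction. Their $\Theta$ thus depends only on their distances. The first two moves lower the number of crossings, which settles the last two kinds of lenses.

\step{Emptying a lens.} It remains to show that flips produce an empty lens. This argument goes back to Steinitz \cite[Section 13.1]{Gr}. Any curve yields a lens, and we choose one which is minimal for inclusion. If it has a single curve side, it is empty. If it has two, $\alpha$ and $\beta$, then the pieces of curves inside it are simple arcs from $\alpha$ to $\beta$, and two of them cross at most once. Any other behavior would create a smaller lens.

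Suppose that some of these arcs cross. Among the pairs $(\gamma,\gamma')$ such that $\gamma'$ is the first arc met by $\gamma$ starting from $\alpha$, choose one for which the triangle formed with $\alpha$ is minimal. Another arc entering this triangle would have to cross $\gamma'$, and the first such arc along $\gamma'$ would give a smaller triangle. So the triangle is empty, and flipping it expels a crossing from the lens.

When no crossing is left, the arc closest to a crossing of $\alpha$ and $\beta$ forms an empty triangle with them, and a flip expels this arc. The lens eventually becomes empty, which completes the proof.

\section{Calculation of the spin weights}

\step{The moments.} The series $M(z)=\sum_km_kz^k$ is characterized by Tutte's equation \cite{Tu}
\begin{equation}
M(z)=1+gz^2M(z)^2+gz\,\frac{zM(z)-M(1)}{z-1}.
\label{eq:tutte}
\end{equation}
Let us check that the moments defined by \eqref{eq:rho} satisfy it. Since $D_x=xD_1+c$, we have
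\begin{equation}
\lambda-\lambda'=-\frac{c\,(y-y')}{A\,D_1(y)D_1(y')},\qquad \frac1{\lambda-\lambda'}=\frac{A(1-t)(1-xt)}{c}\,\frac{D_1(y')}{D_t(y')},
\label{eq:diff}
\end{equation}
where $y=Y(t)$ in the second formula. Averaging over $\lambda'$ with \eqref{eq:AW} gives
\[
\cG=\Big\langle\frac1{\lambda-\lambda'}\Big\rangle=R\,\frac{(1-t)(1-x^3t)}{(1-xt)(1-x^2t)}.
\]
Let $\cG^*$ be the same expression with $t$ replaced by $1/(xt)$, which leaves $y$ unchanged. Then
\begin{equation}
\begin{aligned}
g(\cG+\cG^*)&=\frac1A\Big(2x-\frac c{D_1}+\frac{cP}{D_x}\Big)=\lambda-\frac g{1-\lambda},\\
g\,\cG\cG^*&=\frac{D_{x^2}}{PD_x}=1-\frac{\kappa}{1-\lambda},\qquad\kappa=\frac{x(1+x^2)}{AP}.
\end{aligned}
\label{eq:sum}
\end{equation}
Eliminating $\cG^*$, we get $\lambda\cG=1+g\cG^2+(g\cG-\kappa)/(1-\lambda)$. With $z=1/\lambda$ and $M=\lambda\cG$, this is \eqref{eq:tutte} with $gM(1)$ replaced by $\kappa$. The $k$-th moment of \eqref{eq:rho} is $O(x^{k/2})$, so $M$ is a polynomial in $z$ at each order in $x$. Regularity at $z=1$ then forces $\kappa=gM(1)$, which proves \eqref{eq:rho}.

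\step{Equations for $K$ and $C$.} The series $K$ and $C$ are the planar two- and four-point functions of a quartic matrix model in an external field. The relations \eqref{eq:SD} and \eqref{eq:C} below are due to Grosse and Wulkenhaar \cite{GW}, and the first one is solved for general external fields in \cite{GHW}. We give a short derivation in our setting.

Work with the dual diagrams, and follow the curve which starts between the boundary regions $1$ and $2$. Its first piece has weight $1/(1-\lambda_1-\lambda_2)$. Unless the diagram is a single plain curve, this piece ends at a crossing. Call $0$ the region opposite to $1$ at this crossing. Smooth the crossing so as to merge $0$ and $1$, and mark the point where the other branch was detached.

The divided difference of $1/(1-\lambda-\lambda')$ between $\lambda=\lambda_0$ and $\lambda=\lambda_1$ is the product of its two values. By the Leibniz rule, summing over the position of the mark along the merged region thus amounts to taking a divided difference. There are three cases:
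\begin{itemize}
\item The region $0$ is an inner region. We get a marked diagram of the same type.
\item The region $0$ is the region $1$. We get a diagram of the same type, and a marked closed component of total weight $\langle K_{10}\rangle_0$, where the average is over $\lambda_0$.
\item The region $0$ is the region $3$, which only occurs for $C$. We get two diagrams with two endpoints each, and the one bordering the region $4$ is marked.
\end{itemize}
Define, for a function $f$ of $\lambda_1$,
\[
\mathcal L_jf=\big(1-\lambda_1-\lambda_j+g\langle K_{10}\rangle_0\big)f(\lambda_1)+g\Big\langle\frac{f(\lambda_1)-f(\lambda_0)}{\lambda_1-\lambda_0}\Big\rangle_0 .
\]
The decomposition then reads
\begin{equation}
\mathcal L_2K_{12}=1,\qquad \mathcal L_2C=-gK_{23}\,\frac{K_{14}-K_{34}}{\lambda_1-\lambda_3}.
\label{eq:SD}
\end{equation}
By reflection, the second equation also holds with $2$ and $4$ exchanged. Since $\mathcal L_2-\mathcal L_4=\lambda_4-\lambda_2$, subtracting the two versions gives
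\begin{equation}
C=-g\,\frac{K_{12}K_{34}-K_{23}K_{14}}{(\lambda_1-\lambda_3)(\lambda_2-\lambda_4)}.
\label{eq:C}
\end{equation}

\step{The solution.} The first equation in \eqref{eq:SD} determines $K$ order by order in $g$, so it suffices to check it on the expression \eqref{eq:KV}. Put $y_1=Y(t)$. From \eqref{eq:edge} and \eqref{eq:diff},
\[
\langle K_{10}\rangle_0=\frac1{1-\lambda_1},\qquad g\Big\langle\frac{K_{02}}{\lambda_1-\lambda_0}\Big\rangle_0=\frac{x(1-t)(1-x^3t)\,D_1(y_2)}{c\,D_{xt}(y_2)}.
\]
In view of \eqref{eq:sum}, the equation becomes
\begin{equation}
K_{12}\,(1-\lambda_2-g\cG^*)=1+\frac{x(1-t)(1-x^3t)\,D_1(y_2)}{c\,D_{xt}(y_2)}.
\label{eq:check}
\end{equation}
We now use the following identity between affine functions of $y$:
\[
c\,D_{xt}+x(1-t)(1-x^3t)\,D_1=(1-xt)(1-x^2t)\,D_x.
\]
It shows that the right hand side of \eqref{eq:check} is $(1-xt)(1-x^2t)D_x(y_2)/(c\,D_{xt}(y_2))$. With $t$ replaced by $1/(xt)$, and since $gR=x/A$, it also gives
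\[
1-\lambda_2-g\cG^*=\frac{c\,D_{1/t}(y_2)}{A\,(1-1/t)(1-x/t)\,D_1(y_2)}.
\]
Multiplying by $K_{12}$ and using \eqref{eq:alg}, we find the same value for the left hand side. This proves the formula for $K$ in \eqref{eq:KV}.

Finally, \eqref{eq:C} can be written as
\[
V=\frac{g}{(\lambda_1-\lambda_3)(\lambda_2-\lambda_4)}\Big(\frac1{K_{23}K_{14}}-\frac1{K_{12}K_{34}}\Big),
\]
and the formula for $V$ in \eqref{eq:KV} follows from \eqref{eq:diff} and the last identity in \eqref{eq:alg}.

\end{document}
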